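\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Cl}{{\mathit{C}\!\ell}}
\newcommand{\exterior}{{\textstyle\bigwedge}}
\newcommand{\cox}{\mathsf{h}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\Gsc}{\widetilde{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Dist}{Dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title[Clifford algebras in arbitrary characteristic]{The Harish-Chandra
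isomorphism for Clifford algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a commutative ring $R$, with a
non-degenerate invariant quadratic form on its Lie algebra $\g$. We determine
exactly when the Harish-Chandra map $\Cl(\g)^G\to\Cl(\h)$ is an isomorphism.
For an irreducible root system with Coxeter number $\cox$, the odd primes below
$2\cox-2$ must be invertible in $R$, with one prime exempt in each of the types
$B_2$ and $G_2$. We extend Kostant's conjecture on primitive invariants to
every odd characteristic in which the map is bijective, and to characteristic
$2$ in type $A$. For the other odd primes $p$ we show, in simply laced types
and whenever $p>\cox$, that the failure is governed by the principal nilpotent
$e^\vee$ of the Langlands dual: the image meets $\h$ in the kernel of
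$(\ad e^\vee)^{(p+1)/2}$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\section*{Introduction}

The Harish-Chandra isomorphism for enveloping algebras does not depend on the
ground ring. It was carried over to positive characteristic by Veldkamp and by
Kac and Weisfeiler, and Shi \cite{Sh} has recently proved it for every split
reductive group $G$ over every commutative ring. In this paper we ask the same
question for the Clifford algebra $\Cl(\g)$ of the Lie algebra of $G$. The
answer is different, and it involves the Langlands dual Lie algebra $\g^\vee$.

Over $\C$ the picture is complete. Kostant \cite{Ko} showed that
$\Cl(\g)=\End V(\rho)\otimes J$, where the algebra $J$ of invariants is the
Clifford algebra of the graded space $P$ of primitive invariants. Bazlov
\cite{Ba} proved that the Harish-Chandra map $\Phi\colon J\to\Cl(\h)$ is an
isomorphism which takes $P$ to the Cartan subalgebra $\h$. Kostant conjectured
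that the resulting grading of $\h$ comes from the principal $\mathfrak{sl}_2$
of $\g^\vee$. Bazlov settled type $A$; the general argument in \cite{Ba} has a
gap, pointed out in \cite{AM}. The conjecture was proved by Joseph \cite{Jo}
and Alekseev and Moreau \cite{AM}, building on work of Rohr \cite{Ro}. Calvert,
Grizelj, Krutov and Pand\v zi\'c \cite{CGKP} have since extended these results
to symmetric pairs. All this work is in characteristic zero. By specialisation
it applies to sufficiently large primes, but it does not say which ones.

Our first main result, Theorem~\ref{thm:iso}, gives the exact range. For an
irreducible root system with Coxeter number $\cox$, let $\bad$ be the set of odd
primes $p\le 2\cox-3$, with $3$ removed in type $B_2$ and $5$ removed in type
$G_2$. In general, let $\bad$ be the union of these sets over the irreducible
components. Then $\Phi$ is an isomorphism over a commutative ring $R$ if and only
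if all primes in $\bad$ are invertible in $R$. Over a field of characteristic
$p\in\bad$, it is neither injective nor surjective. For $E_8$, for instance,
$\Phi$ is bijective in characteristic $2$, fails to be so for $3\le p\le53$, and
is bijective again from $p=59$ on.

Theorem~\ref{thm:grading} then proves Kostant's conjecture in every odd
characteristic outside $\bad$, and in characteristic $2$ for type $A$. Our last
result, Theorem~\ref{thm:image}, says what survives at the primes in $\bad$.
Suppose that $p$ is odd, that the simple coroots are linearly independent in
$\h$, and that the root system is simply laced or $p>\cox$. Then
\[
 \h\cap\Phi(J)=\{y\in\h\mid(\ad e^\vee)^{(p+1)/2}y=0\},
\]
where $e^\vee\in\g^\vee$ is the principal nilpotent. For $GL_n$ these are the
diagonal matrices whose $i$th entry is a polynomial in $i$ of degree at most
$(p-1)/2$.

Two questions remain open. In characteristic $2$ we prove the isomorphism in all
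types, but Kostant's conjecture only in type $A$. In types $B$, $C$ and $F_4$
with $p<\cox$, we decide whether $\Phi$ is an isomorphism, but when it is not we
do not compute $\h\cap\Phi(J)$.

The method is to place the Chevalley--Kostant spin module between the Weyl
module and the induced module of highest weight $\rho$, and to exploit its
self-duality. The gap between these two modules is measured by Jantzen's sum
formula. We claim no novelty for the irreducibility of the Weyl module in
Lemma~\ref{lem:simple}. The main work lies in showing that its reducibility
obstructs $\Phi$, and in identifying the obstruction. Theorem~\ref{thm:iso} is
independent of \cite{Ba,Jo,AM}; the other two theorems use their results.

\tableofcontents

\section{Clifford algebras of reductive groups}

\subsection{Invariant quadratic forms}\label{sub:forms}

Let $G$ be a split reductive group over a commutative ring $R$. Invariants are
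always taken in the sense of group schemes. Fix a triangular decomposition
$\g=\n_-\oplus\h\oplus\n_+$. We write $r$ for the rank of $\h$, $\Delta$ for
the root system, $\alpha_i$ for the simple roots and $\rho$ for the half sum of
the positive roots. The height of a coroot is
$\hgt\beta^\vee=\langle\rho,\beta^\vee\rangle$. For $\beta>0$, let
$e_\beta,f_\beta$ be Chevalley root vectors with $[e_\beta,f_\beta]=\beta^\vee$.
In a simply laced system all roots are called short.

Let $Q$ be a $G$-invariant quadratic form on $\g$ whose polar form
$(x,x')=Q(x+x')-Q(x)-Q(x')$ is perfect. Invariance implies that $Q$ vanishes on
$\n_\pm$, that $\h\perp\n_\pm$, and that
\begin{equation}\label{eq:form}
 (e_\beta,f_\beta)=Q(\beta^\vee)\in R^\times,\qquad
 (\beta^\vee,y)=Q(\beta^\vee)\,\beta(y)\quad(y\in\h).
\end{equation}
Consequently $Q(\alpha^\vee)=(|\beta|^2/|\alpha|^2)\,Q(\beta^\vee)$ for a short
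root $\alpha$ and a long root $\beta$ in the same component. In particular, $3$
is invertible in $R$ if $\Delta$ has a component of type $G_2$.

\subsection{Lifting to characteristic zero}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$,
$\OO$ is its ring of Witt vectors, and $K$ is the fraction field of $\OO$. A bar
denotes reduction modulo $p$. We shall use the condition
\begin{equation}\tag{$*$}
 \text{the simple coroots are linearly independent in }\h_\kk.
\end{equation}
By \eqref{eq:form}, the simple roots are then linearly independent in
$\h_\kk^*$. Condition $(*)$ holds if the derived group is simply connected, or
if $p$ does not divide the determinant of the Cartan matrix. It also holds for
$\Delta=A_2$ and $p=3$. Otherwise $\alpha_1^\vee-\alpha_2^\vee$ would be
divisible by $3$ in the cocharacter lattice, and by \eqref{eq:form} so would
$\alpha_1-\alpha_2$ in the character lattice; but their pairing is $6$.

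\begin{lemma}\label{lem:lift}
If $\Delta$ is irreducible and $(*)$ holds, then the form $Q$ on $\g_\kk$ lifts
to an invariant form on $\g_\OO$.
\end{lemma}
\begin{proof}
The coroots span a direct summand of $\h_\OO$. Lift $Q(\beta^\vee)$ for a root
$\beta$ of maximal length. The relations in \ref{sub:forms} then define the form
on the root spaces, on the span of the coroots, and between this span and
$\h_\OO$. On a complement of the span, lift $Q$ arbitrarily. Over $K$ we obtain
the orthogonal sum of a multiple of the Killing form and a form on the centre,
which is invariant.
\end{proof}

\subsection{The Harish-Chandra map}

The Clifford algebra $\Cl(\g)$ is generated by $\g$ subject to $x^2=Q(x)$, so
that $xx'+x'x=(x,x')$. It is filtered by the direct summands $\Cl_{\le n}$
spanned by products of at most $n$ generators. Put $C=\Cl(\h)$ and
$J=\Cl(\g)^G$. The Harish-Chandra map $\Phi\colon\Cl(\g)\to C$ is the projection
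along $\n_-\Cl(\g)+\Cl(\g)\n_+$.

The supercommutator $\iota(x)$ with $x\in\g$ lowers the filtration by one. If
$2$ is invertible, we identify the $G$-modules $\Cl(\g)$ and $\exterior\g$ in
such a way that $xa=x\wedge a+\frac12\iota(x)a$. Then $\iota(x)$ is the
contraction with $x$.

Let $L$ be the Levi subgroup of a standard parabolic subgroup. Projection along
the nilradical and its opposite gives an $L$-equivariant map
$\Cl(\g)\to\Cl(\mathfrak l)$ through which $\Phi$ factors. Hence
\begin{equation}\label{eq:levi}
 \Phi(J)\subset\Phi\bigl(\Cl(\mathfrak l)^L\bigr).
\end{equation}

\section{The spin module and the Weyl module of highest weight $\rho$}

\subsection{The spin module}

Let $S=\Cl(\g)/\Cl(\g)\n_+$, and let $v\in S$ be the class of $1$. Then $S$ is a
free right $C$-module, $S\cong\exterior\n_-\otimes C$. The Clifford algebra of
the hyperbolic space $\n_-\oplus\n_+$ is $\End\exterior\n_-$, and so
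$\Cl(\g)=\End_C S$.

Let $\Gsc$ be the simply connected cover of the derived group of $G$. The
adjoint action lifts uniquely to a homomorphism
$\delta\colon\Gsc\to\mathrm{Spin}(Q)\subset\Cl(\g)^\times$; see
\cite[Exercise 6.5.2 and Appendix C]{Co}. This makes $S$ a $\Gsc$-module. The
centre of $G$ acts trivially on $\g$, so $J=\End_{\Gsc,C}S$. From now on, weights
and modules are those of $\Gsc$.

The maximal torus preserves the annihilator $vC$ of $\n_+$ in $S$. It acts on
$v$ through even central elements of $C$, that is, through a character. This
character is $\rho$, because $\Gsc$ acts trivially on $\det S$. Thus $S$ has
character $2^r\prod_{\beta>0}(e^{\beta/2}+e^{-\beta/2})=2^r\chi(\rho)$, where
$\chi$ denotes the Weyl character. Its highest weight space is $S_\rho=vC$, and
$av=v\Phi(a)$ for $a\in J$. In particular, $\Phi$ is an algebra homomorphism
on $J$.

\subsection{Comparison with the Weyl module}

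Let $V$ and $\nabla$ be the Weyl module and the induced module of highest weight
$\rho$; see \cite{Ja}. We write $v$ for their highest weight vectors too. By
their universal properties, there are unique $\Gsc$-homomorphisms
\[
 V\otimes C\xrightarrow{\ \kappa\ }S\xrightarrow{\ \pi\ }\nabla\otimes C
\]
which are the identity in weight $\rho$. Uniqueness shows that they are right
$C$-linear, that $\pi\kappa$ is induced by the canonical map $V\to\nabla$, and
that
\begin{equation}\label{eq:intertwine}
 a\kappa=\kappa\,(1\otimes\Phi(a)),\qquad \pi a=(1\otimes\Phi(a))\,\pi
 \qquad(a\in J).
\end{equation}

\begin{lemma}\label{lem:A}
For each $y\in\h$ there is a unique equivariant map
$A_y\colon\g\to\Hom(V,\nabla)$ with $A_y(z)v=(y,z)v$ for $z\in\h$. If $\{y_i\}$
and $\{y^i\}$ are dual bases of $\h$, then for $x\in\g$
\begin{equation}\label{eq:x}
 \pi x\kappa=\sum_iA_{y_i}(x)\otimes y^i .
\end{equation}
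If $a\in J$ and $\Phi(a)=y\in\h$, then $\pi(xa+ax)\kappa=A_y(x)\otimes1$.
\end{lemma}
\begin{proof}
By Frobenius reciprocity, an equivariant map $\g\otimes V\to\nabla$ is
determined by its composite with the projection $\nabla\to\nabla_\rho$. The
module $\g\otimes V$ is generated by $\g\otimes v$ over the distribution algebra
$\Dist(U_-)$ of the negative unipotent subgroup. So the map is determined by its
values on $\h\otimes v$.

The element $\pi x\kappa$ of $\Hom(V,\nabla)\otimes C$ depends equivariantly on
$x$, and for $x=z\in\h$ it sends $v\otimes1$ to $v\otimes z$. Expand it in a
basis of $C$ containing the $y^i$. This gives the existence of the $A_{y_i}$,
and the remaining coefficients vanish by uniqueness. The last formula follows
from \eqref{eq:intertwine}, \eqref{eq:x} and $y^iy+yy^i=(y^i,y)$.
\end{proof}

Over $\kk$, write $L(\mu)$ for the simple module of highest weight $\mu$.

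\begin{lemma}\label{lem:dual}
Let $R=\kk$ with $p$ odd. Every composition factor $L(\mu)$ of $\nabla$ with
$\mu\ne\rho$ occurs both in $\ker\pi$ and in $\coker\kappa$.
\end{lemma}
\begin{proof}
The Chevalley involution $\sigma$ preserves $Q$. It therefore acts on $\Cl(\g)$,
and it commutes with $\delta$ by uniqueness of the lift. Let $t$ be the
anti-automorphism of $\Cl(\g)$ fixing $\g$, and let the subscript $0$ denote the
component of degree zero. The form $(a,b)\mapsto(\sigma(a)^tb)_0$ is perfect,
and it is contravariant for left multiplication by $\delta(\Gsc)$. As a left
module, $\Cl(\g)$ is a direct sum of copies of $S$. By the Krull--Schmidt
theorem, $S$ is isomorphic to its contravariant dual.

Now $\ker\pi$ is the largest submodule of $S$ without the weight $\rho$, and
$\coker\kappa$ is the largest such quotient. They are thus dual to each other
and have the same composition factors. If $L(\mu)$ occurred in neither, it would
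occur in the image of $\pi\kappa$. But this image is $L(\rho)\otimes C$.
\end{proof}

\subsection{The sum formula}

Over $\OO$, the Weyl module of a dominant weight $\lambda$ is a sublattice of
the induced module. Jantzen's sum formula \cite[II.8.18--19]{Ja} says that the
quotient, a module of finite length, has character
\begin{equation}\label{eq:sum}
 \sum_{\gamma>0}\ \sum_{\substack{m,n\ge1\\ mp+n=\langle\lambda+\rho,\gamma^\vee\rangle}}
 \nu_p(mp)\,\chi(\lambda-n\gamma).
\end{equation}
We put $Y=\nabla_\OO/V_\OO$, so that $Y/pY=\nabla_\kk/L(\rho)$. Recall the set
$\bad=\bad(\Delta)$ from the Introduction.

\begin{lemma}\label{lem:simple}
If $p\notin\bad$, then $V_\kk\to\nabla_\kk$ is an isomorphism.
\end{lemma}
\begin{proof}
We may assume that $\Delta$ is irreducible. For $p=2$, the module $V_\kk$ is the
Steinberg module, which is simple. For $p>2\cox-2$, the sum \eqref{eq:sum} with
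$\lambda=\rho$ is empty. For $B_2$ and $p=3$ we have $2\rho=(3,1)$ in the usual
coordinates. The weights $2\rho-n\gamma$ which occur are $(2,0)$ and $(0,1)$,
and both lie on walls. For $G_2$ and $p=5$, use the basis of fundamental
weights, with $\alpha_1$ short. The weights $2\rho-n\gamma$ are $(2,1)$,
$(5,-1)=s_2(2,1)$ and $(-3,2)=s_1s_2(0,1)$. The first two terms cancel and the
third vanishes.
\end{proof}

For odd $p$, we put $\ell=(p+1)/2$ throughout.

\begin{lemma}\label{lem:mult}
Let $\Delta$ be irreducible and $p$ odd. Let $\beta$ be a root with
$\hgt\beta^\vee=\ell$ such that $\mu=\rho-\beta$ is dominant. In type $G_2$,
assume that $\beta$ is short. Then $[Y:L(\mu)]=1$. If $\beta$ is short, then
$\mu$ is a maximal weight of $Y$.
\end{lemma}
\begin{proof}
Give the short roots length $1$, and put
$d(\nu)=(|2\rho|^2-|\nu+\rho|^2)/p$. This function is invariant under the
shifted action of the Weyl group, and is strictly decreasing on dominant
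weights. In \eqref{eq:sum} we have
$d(\lambda-n\gamma)=d(\lambda)+mn|\gamma|^2$. In particular, $d(\nu)\ge1$ for
every composition factor $L(\nu)$ of $Y$, and $d(\mu)=|\beta|^2\le2$. So the
last assertion will follow from the first.

For $\lambda=\rho$, the integers $m$ and $n$ have the same parity. A term of
\eqref{eq:sum} can therefore involve $L(\mu)$ only if $m=n=1$,
$\hgt\gamma^\vee=\ell$ and $|\gamma|\le|\beta|$. Then $2\rho-\gamma$ is dominant,
so $\chi(\rho-\gamma)$ is zero or the character of a Weyl module. If
$|\gamma|=|\beta|$, it involves $L(\mu)$ only for $\gamma=\beta$, and then once.

It remains to exclude that $|\beta|^2=2$, $|\gamma|^2=1$ and $L(\mu)$ occurs in
$\chi(\rho-\gamma)$. In that case, \eqref{eq:sum} for $\lambda=\rho-\gamma$
gives a short root $\gamma'>0$ with
$\langle2\rho-\gamma,\gamma'^\vee\rangle=p+1$ such that $2\rho-\gamma-\gamma'$
is conjugate to $2\rho-\beta$. The integer $\langle\gamma,\gamma'^\vee\rangle$
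is even, and $\gamma'\ne\gamma$. Hence $\gamma'\perp\gamma$ and
$\hgt\gamma'^\vee=\ell$. A short positive root which is not simple pairs to at
most $1$ with each simple coroot. So $2\rho-\gamma-\gamma'$ is dominant, and
$\beta=\gamma+\gamma'$. But then $\gamma^\vee-\beta^\vee$ is a coroot of height
$0$, which is absurd.
\end{proof}

\section{When $\Phi$ is an isomorphism}

\subsection{The first main theorem}

\begin{theorem}\label{thm:iso}
For any commutative ring $R$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $\Phi\colon\Cl(\g)^G\to\Cl(\h)$ is an isomorphism;
\item[$(b)$] $\Phi(\Cl(\g)^G)$ contains $\h$;
\item[$(c)$] every prime in $\bad$ is invertible in $R$.
\end{enumerate}
When they hold, $\Cl(\g)=\End V\otimes J$, and $J$ commutes with base change. If
$R$ is a field, they are also equivalent to the injectivity of $\Phi$ on $J$.
\end{theorem}

Clearly $(a)$ implies $(b)$. Assume $(c)$. By Lemma~\ref{lem:simple}, the map
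$V\to\nabla$ is bijective over every residue field, hence over $R$. So $\kappa$
is a split injection between free modules of the same rank, and
$S=V\otimes C$. It follows that $\Cl(\g)=\End V\otimes C$. An equivariant
endomorphism of $V\otimes C$ is determined by its restriction to $v\otimes C$.
Therefore $J=1\otimes C$, and $\Phi(1\otimes c)=c$. This proves $(a)$ and the
assertions about $\Cl(\g)$ and base change. The rest of the proof occupies the
next two subsections.

\subsection{Lattices in the spin module}\label{sub:lattices}

In this subsection $p$ is odd, $\Delta$ is irreducible and $R=\OO$. By what we
have just proved over $K$, the maps $\kappa$ and $\pi$ give inclusions
\[
 V\otimes C\subset S\subset\nabla\otimes C.
\]
For $y\in\h$, let $X_y\subset Y$ be the image of the submodule $A_y(\g)V$ of
$\nabla$. We write $J_\kk$ for $\Cl(\g_\kk)^G$, which may be larger than $J/pJ$.

\begin{lemma}\label{lem:X}
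$(a)$ A maximal weight of $X_y$ has the form $\rho-\beta$, where $\beta$ is a
positive root and $p$ divides $2\hgt\beta^\vee-1$. The corresponding weight
space is generated by the class of $A_y(f_\beta)v$.

$(b)$ Every maximal weight of $Y$ is a weight of some $X_y$.

$(c)$ If $\bar y\in\Phi(J_\kk)$ and $[Y:L(\mu)]=1$, then $[X_y:L(\mu)]=0$.
\end{lemma}
\begin{proof}
$(a)$ The module $X_y$ is generated over $\Dist(U_-)$ by the classes of the
vectors $A_y(f_\beta)v$. So a maximal weight is some $\rho-\beta$, and its weight
space is generated by the class of $w=A_y(f_\beta)v$. By maximality,
$e_\gamma w\in V$ for all $\gamma>0$. The value of the Casimir element gives
\begin{equation}\label{eq:casimir}
 \sum_{\gamma>0}\frac{f_\gamma e_\gamma w}{Q(\gamma^\vee)}
 =\frac{2\hgt\beta^\vee-1}{Q(\beta^\vee)}\,w ,
\end{equation}
where root vectors act as elements of the Lie algebra. The left side lies in $V$
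and $w$ does not, so $2\hgt\beta^\vee-1$ is not a unit.

$(b)$ Let $\mu$ be a maximal weight of $Y$. Then $L(\mu)$ occurs in
$\nabla_\kk/L(\rho)$, so $S_\mu\ne(V\otimes C)_\mu$ by Lemma~\ref{lem:dual}. With
respect to Clifford multiplication,
$S_\mu=\sum_{\gamma>0}f_\gamma S_{\mu+\gamma}$, and
$S_{\mu+\gamma}=(V\otimes C)_{\mu+\gamma}$ by maximality. By \eqref{eq:x}, some
$A_{y_i}(f_\gamma)V_{\mu+\gamma}$ is not contained in $V$.

$(c)$ Each $p^jY/p^{j+1}Y$ is a quotient of $Y/pY$. Hence $L(\mu)$ occurs once in
$Y/pY$ and does not occur in $pY$. In particular $[\nabla_\kk:L(\mu)]=1$ and
$[S_\kk:L(\mu)]=2^r$. Suppose that $L(\mu)$ occurs in $X_y$. Then it occurs in
the image of $X_y$ in $Y/pY$, and hence in
$I=A_{\bar y}(\g_\kk)V_\kk\subset\nabla_\kk$. The last formula of
Lemma~\ref{lem:A}, over $\kk$, shows that $I\otimes C_\kk\subset\pi(S_\kk)$. So
$L(\mu)$ occurs $2^r$ times in $\pi(S_\kk)$, and does not occur in the kernel of
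$\pi$ on $S_\kk$. This contradicts Lemma~\ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $p>\cox$, or that $(\Delta,p)$ is $(A_2,3)$ or $(F_4,11)$.

$(a)$ If $\bar y\in\Phi(J_\kk)$, then $A_y(\g)V\subset V$.

$(b)$ If $p\le2\cox-3$, then $\h_\kk\not\subset\Phi(J_\kk)$.
\end{lemma}
\begin{proof}
$(a)$ If $X_y\ne0$, let $\rho-\beta$ be a maximal weight of $X_y$; it is
dominant. The odd number $2\hgt\beta^\vee-1$ is divisible by $p$ and is at most
$2\cox-3<3p$. So $\hgt\beta^\vee=\ell$. In type $G_2$ this forces $p=7$ and
$\beta$ short. Lemma~\ref{lem:mult} now contradicts Lemma~\ref{lem:X}$(c)$.

$(b)$ By $(a)$ and Lemma~\ref{lem:X}$(b)$, it suffices to show that $Y\ne0$. We
do so by finding a root $\beta$ as in Lemma~\ref{lem:mult}. Since
$\ell\le\cox-1$, there is a root with $\hgt\beta^\vee=\ell$. It is short in type
$G_2$, so $\langle2\rho-\beta,\alpha_i^\vee\rangle\ge0$ in all types. Modulo $p$,
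this number is $2\hgt(s_\beta\alpha_i^\vee)$, which is non-zero if $p\ge\cox$.
Thus $\rho-\beta$ is dominant in that case. For $(F_4,11)$, the dual system has
a long root of height $6$, namely $1122$ in Bourbaki's notation. So we may take
$\beta$ short, and then $\rho-\beta$ is again dominant.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:iso}}

Suppose that $p\in\bad$ is not invertible in $R$. We must show that $(b)$ fails.
Condition $(b)$ is preserved by base change, so we may assume that $R=\kk$. By
\eqref{eq:levi}, we may also assume that $\Delta$ is irreducible and that
$p\notin\bad(\Delta')$ for every proper connected subdiagram $\Delta'$.

In rank two, $(\Delta,p)$ is $(A_2,3)$, $(B_2,5)$ or $(G_2,7)$, because $(G_2,3)$
is excluded by \ref{sub:forms}. In higher rank the diagram contains $A_2$, so
$p\ge5$. Take for $\Delta'$ the preceding member of the series in the classical
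types, and take $D_5,E_6,E_7,B_3$ for $E_6,E_7,E_8,F_4$ respectively. If $\cox'$
is its Coxeter number, then $p\ge2\cox'-1$. The number $2\cox'-1$ exceeds $\cox$,
except for $F_4$, where it equals $11$. Thus the hypothesis of
Lemma~\ref{lem:key} holds, and so does $(*)$. Lift $Q$ by Lemma~\ref{lem:lift}.
Then Lemma~\ref{lem:key}$(b)$ shows that $(b)$ fails.

Finally, let $R$ be a field of characteristic $p\in\bad$. The invariants in
$\exterior\g_{\mathbb Z}$ form a direct summand of rank $2^r$. As $p$ is odd, it
follows that $\dim J\ge2^r=\dim C$. Since $\Phi$ is not surjective on $J$, it is
not injective either. \qed

\begin{remark}
The proof also shows that $V_\kk$ is reducible for the minimal diagrams above.
Thus what makes $\Phi$ bijective in characteristic $2$ is the coincidence of
$V_\kk$ with the Steinberg module.
\end{remark}

\section{The principal filtration of the Cartan subalgebra}

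From now on, $\Delta$ is irreducible and $(*)$ holds. We lift $Q$ to $\OO$ by
Lemma~\ref{lem:lift}. The exponents of $\g$ are taken to include $0$, once for
each dimension of the centre of $\g_K$.

\subsection{The filtration induced from $\g^\vee$}\label{sub:filt}

The Cartan subalgebra of $\g^\vee$ is $\h^*$, which we identify with $\h$ by
means of the form. Let $\g^\vee=\bigoplus_j\g^\vee_j$ be the grading by height,
and let $e^\vee\in\g^\vee_1$ be the sum of the simple root vectors. Put
\[
 F^m=\{y\in\h\mid(\ad e^\vee)^{m+1}y=0\},\qquad \h^m=F^m\cap(F^{m-1})^\perp,
\]
with $F^{-1}=0$. If $p$ is good, then
$\ad e^\vee\colon\g^\vee_j\to\g^\vee_{j+1}$ is surjective for all $j\ge0$, by a
theorem of Springer \cite{Sp}; see \cite[\S3.1]{Ri}. In that case $F^m_\kk$ is
the reduction of $F^m_\OO$.

When $2$ is invertible, $J$ is a graded subalgebra of $\exterior\g$, with
augmentation ideal $J^+$. The space $P=\bigoplus_nP^n$ of primitive invariants
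is the orthogonal complement of $J^+\wedge J^+$ in $J^+$. We shall use the
following known results over $K$. They extend at once from semisimple to
reductive Lie algebras.

\begin{theorem}[\cite{Ko}, \cite{Ba}, \cite{Jo}, \cite{AM}]\label{thm:zero}
In characteristic zero, $\Phi\colon J\to\exterior\h$ respects the exterior
product and maps $P$ onto $\h$. Moreover, $\Phi(P^{2m+1})=\h^m$.
\end{theorem}

In characteristic zero, $\h^m$ is the zero weight space of the
$(2m+1)$-dimensional isotypic component of $\g^\vee$ under the principal triple
$(e^\vee,2\rho,f^\vee)$. Its dimension is the multiplicity of the exponent $m$.

Over any ring for which $\Phi$ is an isomorphism, we put $\wp_y=\Phi^{-1}(y)$ for
$y\in\h$. Lemma~\ref{lem:A} gives
\begin{equation}\label{eq:contract}
 \iota(x)\wp_y=A_y(x)\in\End V .
\end{equation}
This extends Kostant's theorem \cite[Theorem E]{Ko} that contractions of
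primitive invariants lie in $\End V$.

\subsection{Integral primitive invariants}\label{sub:integral}

Let $p$ be odd, and put
$\Lambda=\{y\in\h_\OO\mid\wp_y\in\Cl(\g_\OO)\}$, where $\wp_y$ is formed over
$K$. The reduction of $\Lambda$ lies in $\Phi(J_\kk)$.

We produce elements of $\Lambda$ by a construction of Kostant, used also in
\cite{AM}. Let $b\in S^{m+1}(\g_\OO)^G$ with $m<p$, and view $b$ as a polynomial
function on $\g_\OO$. Let $\phi_b(x)\in U(\g_\OO)$ be the symmetrisation of the
derivative $\partial_xb$. Define $y(b)\in\h_K$ by $\phi_b(z)v=(y(b),z)v$ for
$z\in\h$, the centre of $\g_K$ acting by zero.

\begin{lemma}\label{lem:yb}
$(a)$ We have $y(b)\in\Lambda$.

$(b)$ For $n<p$, every element of $S^n(\g_\kk)^G$ lifts to $S^n(\g_\OO)^G$.
\end{lemma}
\begin{proof}
$(a)$ The Lie algebra acts on $S$ through
$\delta(x)=\frac12\sum_a[x,x_a]x^a$, where $\{x_a\}$ and $\{x^a\}$ are dual bases
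of $\g$. By the uniqueness in Lemma~\ref{lem:A} and by \eqref{eq:contract}, we
have $\iota(x)\wp_{y(b)}=\delta(\phi_b(x))$. This is integral for $x\in\g_\OO$.
An odd element of $\exterior\g_K$ whose contractions are all integral is itself
integral.

$(b)$ By $(*)$, the module $\g_\kk$ is an extension of a trivial module by the
Weyl module of the highest root. Being self-dual, it has a good filtration. So
does the direct summand $S^n(\g_\kk)$ of $\g_\kk^{\otimes n}$. The dimension of
its invariants is then the same as in characteristic zero
\cite[II.4.16 and II.4.21]{Ja}.
\end{proof}

\subsection{A recursion for simply laced types}\label{sub:toda}

Let $\Delta$ be simply laced, and let $p$ be arbitrary. Rescaling $Q$ affects
none of the statements below, so we assume that $Q(\beta^\vee)=1$ for all
$\beta$. Let $\g=\bigoplus_j\g_j$ be the grading by height and let
$e=\sum_ie_{\alpha_i}$. Then $F^m$ is the kernel of $(\ad e)^{m+1}$ on $\h$.

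For $s\in K$, let $Z_s\cong U(\n_-)_K$ be the Verma module of highest weight
$(s-1)\rho$. Consider a singular vector $\sum_{j\ge0}\sigma_j$ of this weight in
$Z_s\otimes\g$, where $\sigma_j\in Z_s\otimes\g_j$ and $\sigma_0=1\otimes y$.
Apply the Casimir identity, as in \eqref{eq:casimir}, to the first factor, and
use $(e_\gamma\otimes1)\sigma=-(1\otimes\ad e_\gamma)\sigma$. This gives
\begin{equation}\label{eq:rec}
 (sj-1)\,\sigma_j=\theta_j,\qquad
 \theta_j=-\sum_{\gamma>0}(f_\gamma\otimes\ad e_\gamma)\,\sigma_{j-\hgt\gamma}
 \qquad(j\ge1).
\end{equation}
This is a form of the equation of \cite{ABRR}; the idea of varying the highest
weight along the line through $\rho$ is taken from \cite{Jo}. The same recursion
holds in any quotient of $Z_s$.

For $s=2$, the recursion has a unique solution. We write it as
$\sigma_j=\sum_{\hgt\beta=j}u_\beta(y)\otimes e_\beta$. The vector
$\sum_aA_y(x^a)v\otimes x_a$ in $V_K\otimes\g$ is singular, and therefore
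\begin{equation}\label{eq:u}
 A_y(f_\beta)v=u_\beta(y)v .
\end{equation}
In the same way, $\phi_b(f_\beta)v=u_\beta(y(b))v$ holds in $Z_2$.

Let $\psi$ be the character of $U(\n_-)$ which is $1$ on each $f_{\alpha_i}$. It
vanishes on the other root vectors. Applying $\psi$ to \eqref{eq:rec}, as in the
construction of Toda eigenfunctions \cite{Et}, we obtain
\begin{equation}\label{eq:toda}
 (\ad e)^jy=(-1)^j(2j-1)!!\sum_{\hgt\beta=j}\psi(u_\beta(y))\,e_\beta\qquad(j\ge1).
\end{equation}

\section{The Harish-Chandra image of the primitive invariants}

The following two theorems are stated over $\kk$. They then hold over any field
of characteristic $p$, by extension of scalars. Recall that $\Delta$ is
irreducible and that $(*)$ is assumed. This condition is automatic if $p>\cox$,
and for odd $p\notin\bad$.

\subsection{Kostant's conjecture in positive characteristic}

\begin{theorem}\label{thm:grading}
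Let $p\notin\bad$. If $p=2$, assume that $\Delta$ is of type $A$. Then for
$y\in\h_\kk$ and $m\ge0$,
\[
 \wp_y\in\Cl_{\le2m+1}\quad\Longleftrightarrow\quad(\ad e^\vee)^{m+1}y=0 .
\]
If $p$ is odd, then moreover $J_\kk=\exterior P_\kk$,
$\h_\kk=\bigoplus_m\h_\kk^m$ and $\Phi(P_\kk^{2m+1})=\h_\kk^m$.
\end{theorem}
\begin{proof}
In all these cases $p$ is good. By Theorem~\ref{thm:iso}, $\Phi$ is an
isomorphism over $\OO$, and $J_\kk=J_\OO/pJ_\OO$.

Let $p$ be odd. The lattice $P_K\cap J_\OO$ is graded, and $\Phi$ maps it onto
$\h_K\cap C_\OO=\h_\OO$. By Theorem~\ref{thm:zero}, $\h_\OO$ is the orthogonal
direct sum of the lattices $\h_K^m\cap\h_\OO$. The form is therefore perfect on
each of them, and by \ref{sub:filt} they reduce to the spaces $\h^m_\kk$. The
same theorem shows that $J_\OO=\exterior(P_K\cap J_\OO)$.

It remains to check that $P_K\cap J_\OO$ reduces to $P_\kk$. On $J_\OO$ the form
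$(ab)_0=\Phi(ab)_0$ is perfect. Different degrees are orthogonal for it, and in
each degree it is a unit multiple of the form induced from $\exterior\g$. So the
latter form is perfect on $J_\OO$, and the orthogonal decomposition
$J_\OO^+=(P_K\cap J_\OO)\oplus(J_\OO^+\wedge J_\OO^+)$ survives reduction. This
proves all the assertions for odd $p$.

Now let $p=2$ and let $\Delta$ be of type $A$. An element of $F^m_\kk$ lifts to
$F^m_\OO$, so its preimage lies in $\Cl_{\le2m+1}$ by Theorem~\ref{thm:zero}.
Conversely, suppose that $\wp_y\in\Cl_{\le2m+1}$. The denominators $2j-1$ in
\eqref{eq:rec} are units, so \eqref{eq:u} and \eqref{eq:toda} hold over $\kk$.
Let $\beta=\alpha_i+\dots+\alpha_{i+m}$ be any root of height $m+1$. By
\eqref{eq:contract} and \eqref{eq:u}, we have $u_\beta(y)v\in\Cl_{\le2m}\,v$ in
$S$. Modulo elements of degree at most $m$ in $U(\n_-)$,
\[
 u_\beta(y)\equiv\psi(u_\beta(y))\,f_{\alpha_i}\cdots f_{\alpha_{i+m}} .
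\]
The map $\delta$ takes root vectors into $\Cl_{\le2}$. Modulo $\n_+$, the symbol
of $\delta(f_{\alpha_j})$ is $f_{\alpha_j}\wedge\alpha_j^\vee$. In the associated
graded module $\exterior(\g/\n_+)$ of $S$, the component of $u_\beta(y)v$ in
degree $2m+2$ is therefore
\[
 \psi(u_\beta(y))\,(f_{\alpha_i}\wedge\alpha_i^\vee)\wedge\dots\wedge
 (f_{\alpha_{i+m}}\wedge\alpha_{i+m}^\vee).
\]
This component vanishes, while the exterior product is non-zero by $(*)$. Hence
$\psi(u_\beta(y))=0$ for all such $\beta$, and $y\in F^m_\kk$ by
\eqref{eq:toda}.
\end{proof}

\subsection{The image at the remaining primes}

\begin{theorem}\label{thm:image}
Let $p$ be odd. If $\Delta$ is simply laced or $p>\cox$, then
\[
 \h_\kk\cap\Phi(J_\kk)=\{y\in\h_\kk\mid(\ad e^\vee)^{(p+1)/2}y=0\}.
\]
\end{theorem}

The right side is $F_\kk^{\ell-1}$. We treat the two cases separately.

\begin{proof}[Proof for $p>\cox$]
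Let $y\in\h_\OO$ with $\bar y\in\Phi(J_\kk)$. Write $y=\sum_my_m$ with
$y_m\in\h^m_K$, and put $y'=\sum_m(2m+1)y_m$. The operator
$\sum_ax_a\,\iota(x^a)$ multiplies $\exterior^n\g$ by $n$. So
Theorem~\ref{thm:zero} and \eqref{eq:contract} give
\[
 v\,y'=\wp_{y'}v=\sum_ax_a\,A_y(x^a)v .
\]
By Lemma~\ref{lem:key}$(a)$, the right side lies in $S_\OO$. Hence
$y'\in\h_\OO$.

The operator $\ad f^\vee\ad e^\vee$ preserves $\h_\OO$ and acts on $\h^m_K$ by
$m(m+1)$. The exponents are less than $p$. So two distinct exponents $m,m'$ give
congruent eigenvalues only if $m+m'=p-1$. The projections onto the sums of
eigenspaces with congruent eigenvalues are polynomials over $\OO$ in this
operator. Apply them to $y$ and $y'$. We find that $y_m$ is integral if $m$
belongs to no such pair, and that $y_m+y_{m'}$ and
$(2m+1)y_m+(2m'+1)y_{m'}$ are integral for each pair. As $2(m-m')$ is a unit,
every $y_m$ lies in $\h_\OO$.

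For $m<\ell$ we have $\bar y_m\in F_\kk^{\ell-1}$. For $m\ge\ell$, the vector
$y_m$ is orthogonal to $F_\OO^{\ell-1}$, so $\bar y_m$ is orthogonal to
$F_\kk^{\ell-1}$. The form on $\h$ extends to a perfect invariant form on
$\g^\vee$, and so $\bar y_m\in(\ad e^\vee)^\ell\g^\vee_{-\ell}$. But
$(e^\vee)^{[p]}$ lies in $\g^\vee_p=0$, whence $(\ad e^\vee)^p=0$ over $\kk$.
Since $2\ell>p$, we get $\bar y_m\in F_\kk^{\ell-1}$ again. This proves that
$\h_\kk\cap\Phi(J_\kk)\subset F_\kk^{\ell-1}$.

Let $\Lambda'\subset\h_\OO$ be the preimage of $F_\kk^{\ell-1}$. We have just
shown that $\Lambda\subset\Lambda'$. By Springer's theorem, $\h_\OO/\Lambda'$ has
length $d=\dim\g^\vee_\ell$. Since $p>\cox$, the order of the Weyl group is prime
to $p$. By Chevalley's theorems and Lemma~\ref{lem:yb}$(b)$, there are basic
invariants $b_1,\dots,b_r\in S(\g_\OO)^G$, of degrees at most $\cox$, whose
Jacobian on $\h$ is a unit multiple of $\prod_{\beta>0}\beta^\vee$.

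Let $D(\lambda)$ be the determinant of the matrix of scalars by which the
elements $\phi_{b_i}(z_j)$ act on a highest weight vector of weight $\lambda$;
here $\{z_j\}$ is a basis of $\h_\OO$. The formula of Parthasarathy, Ranga Rao
and Varadarajan \cite{PRV}, for the adjoint representation, states that
\[
 D(\lambda)=c\prod_{\beta>0}\bigl(\langle\lambda+\rho,\beta^\vee\rangle-1\bigr)
\]
for a constant $c$. The leading term of $D$ is the Jacobian, so $c$ is a unit.
Thus $D(\rho)=c\prod_{\beta>0}(2\hgt\beta^\vee-1)$ has valuation $d$. This means
that the vectors $y(b_i)\in\Lambda$ span a sublattice of colength $d$ in
$\h_\OO$. Therefore $\Lambda=\Lambda'$, which gives the opposite inclusion.
\end{proof}

\begin{proof}[Proof for simply laced $\Delta$]
Let $\beta$ be a root of height $\ell$. Then $\mu=\rho-\beta$ is dominant. By
Lemma~\ref{lem:mult}, it is a maximal weight of $Y$ and $Y_\mu\cong\kk$. Taking
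the class of $A_y(f_\beta)v$ in $Y_\mu$ defines a linear form $\xi$ on $\h_\kk$.
By Lemma~\ref{lem:X}, $\xi$ is non-zero and vanishes on
$\h_\kk\cap\Phi(J_\kk)$.

To find $\ker\xi$, let $\theta^s(y)\in U(\n_-)_K$ be the coefficient of $e_\beta$
in the element $\theta_\ell$ of \eqref{eq:rec}. We compare the values $s=2$ and
$s=1/\ell$, which are congruent modulo $p$. For both of them, $sj-1$ is a unit
when $1\le j<\ell$. So $\theta^2$ and $\theta^{1/\ell}$ are integral and have
the same reduction $\bar\theta\colon\h_\kk\to U(\n_-)_\kk$.

For generic $s$, the module $Z_s$ is simple. A singular vector with leading term
$1\otimes y$ then exists, and it is the solution of \eqref{eq:rec}. Multiply this
solution by $s\ell-1$ and put $s=1/\ell$. We obtain a singular vector in
$Z_{1/\ell}\otimes\g$ whose components vanish for $j<\ell$, and whose component
for $j=\ell$ is $\theta_\ell$. Hence $\theta^{1/\ell}(y)$ is a singular vector
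in $Z_{1/\ell}$. (Residues of this kind are used in \cite{Mu} to construct
Shapovalov elements.) The singular vectors of a given weight in a Verma module
span a space of dimension at most one \cite[7.6.6]{Di}. So $\theta^{1/\ell}$,
and with it $\bar\theta$, has rank at most one.

On the other hand, $\theta^2(y)=p\,u_\beta(y)$. If $\bar\theta(\bar y)=0$, then
$u_\beta(y)$ is integral, and $\xi(\bar y)=0$ by \eqref{eq:u}. Since $\xi\ne0$,
it follows that $\ker\xi=\ker\bar\theta$. By \eqref{eq:toda}, the coefficient of
$e_\beta$ in $(\ad e)^\ell y$ is $\pm(p-2)!!\,\psi(\theta^2(y))$. It therefore
vanishes modulo $p$ whenever $\bar y\in\Phi(J_\kk)$. As $\beta$ was arbitrary,
$\h_\kk\cap\Phi(J_\kk)\subset F_\kk^{\ell-1}$.

For the opposite inclusion, let $m<\ell$ and $b\in S^{m+1}(\g_\OO)^G$. The
element $\phi_b(f_\gamma)$ has degree at most $m$ and weight $-\gamma$. Only
those of its Poincar\'e--Birkhoff--Witt monomials whose root vectors are all of
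the form $f_{\alpha_i}$ contribute to $\psi(u_\gamma(y(b)))$. Such monomials have
degree at least $\hgt\gamma$. Hence $\psi(u_\gamma(y(b)))$ is zero for
$\hgt\gamma>m$, and equals $(\partial_{f_\gamma}b)(e)$ for $\hgt\gamma=m$. By
\eqref{eq:toda},
\[
 y(b)\in F^m,\qquad(\ad e)^my(b)=\pm(2m-1)!!\,db(e),
\]
where $db$ is the gradient of $b$. The factor $(2m-1)!!$ is a unit, and is read
as $1$ for $m=0$.

Suppose that $p$ is good. By Kostant's slice theorem in the form
\cite[Lemma 3.1.3 and Theorem 3.2.2]{Ri}, the gradients at $e$ of the invariant
polynomials on $\g_\kk$ span the centraliser of $e$. Those of degree $m+1$ span
its intersection with $\g_m$, and they lift to $\OO$ by
Lemma~\ref{lem:yb}$(b)$. The map $(\ad e)^m$ embeds $F_\kk^m/F_\kk^{m-1}$ in this
intersection. By induction on $m$, the reductions of the $y(b)$ span
$F_\kk^{\ell-1}$. They lie in $\Phi(J_\kk)$ by Lemma~\ref{lem:yb}$(a)$.

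The remaining cases are type $E$ with $p=3$, and $E_8$ with $p=5$. Let
$y\in F_\kk^{\ell-1}$ and put $a_i=\alpha_i(y)$. For $p=3$, the condition
$(\ad e)^2y=0$ says that $a_i=a_j$ for adjacent nodes. For $p=5$, the condition
$(\ad e)^3y=0$ says that $a_i-2a_j+a_k=0$ for every path $i,j,k$ in the diagram.
The three equations at the branch node make four of the $a_i$ equal, and the
others follow along the arms. In both cases $y\in F_\kk^0+\kk\rho$. The elements
of $F_\kk^0\subset\g_\kk$ are $G$-invariant, and $\rho=y(b)$ for $b=Q$. So
$y\in\Phi(J_\kk)$.
\end{proof}

\begin{remark}
For good $p$, Theorem~\ref{thm:image} says that the dimension of
$\h_\kk\cap\Phi(J_\kk)$ is the number of exponents $m$ with $2m+1\le p$. Its
hypothesis cannot simply be dropped. For $(B_2,3)$ and $(G_2,5)$, the map $\Phi$
is surjective by Theorem~\ref{thm:iso}, although $(\ad e^\vee)^\ell$ does not
vanish on $\h_\kk$.
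\end{remark}

\end{document}
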